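\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{problem}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cloB}{\mathcal B}
\newcommand{\cloC}{\mathcal C}
\newcommand{\cloD}{\mathcal D}
\newcommand{\cloI}{\mathcal I}
\newcommand{\cloQ}{\mathcal Q}
\newcommand{\cloS}{\mathcal S}
\newcommand{\Var}{\mathcal V}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Pfin}{\mathfrak P_{\mathrm{fin}}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\leqm}{\preceq_{\mathrm m}}
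\newcommand{\nleqm}{\npreceq_{\mathrm m}}
\newcommand{\leqc}{\preceq_{\mathrm c}}
\newcommand{\Malcev}{\Sigma_{\mathrm M}}
\newcommand{\Maj}{\Sigma_{\mathrm{maj}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}

\title{Submaximal clones over a set of arbitrary cardinality\\ up to minor-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clones are preordered by the existence of a minor homomorphism. Vucaj and Zhuk found the three submaximal classes of clones over a three-element set, and Meyer and Starke found the submaximal classes when all finite sets are admitted at once. We solve the problem for every cardinality. Over an $n$-element set there is one submaximal class without a Mal'cev operation, one for each prime $p\le n$, and one for each non-abelian finite simple group with at most $n$ maximal subgroups. In particular, the three-element theorem extends unchanged to $n$ elements if and only if $n\le 20$. For idempotent clones over an infinite set all these classes remain submaximal, and exactly one new class appears, that of the affine combinations over the rationals. The same list is correct for arbitrary clones if they are compared by the minor conditions that they satisfy. We show that it is not correct for non-idempotent clones over an infinite set if they are compared by minor homomorphisms.
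\end{abstract}

\section{Introduction}\label{sec:intro}
Post~\cite{Post} described all clones over a two-element set, but three elements already carry continuum many clones~\cite{JM}. Much of the later work has therefore concentrated on the top of the clone lattice. The maximal clones over three elements were listed by Jablonskij~\cite{Jab}, and Rosenberg~\cite{Ros70} then found them over every finite set. Over an infinite set no such list can be expected, since there are as many maximal clones as there are clones~\cite{Ros76}.

Barto, Opr\v{s}al, and Pinsker~\cite{BOP}, motivated by the complexity of constraint satisfaction problems, proposed a coarser comparison of clones. A \emph{minor homomorphism} is an arity-preserving map between clones that commutes with permuting, identifying, and adding variables. We write $\cloC\leqm\cloD$ if there is one from $\cloC$ to $\cloD$, and $\overline{\cloC}$ for the class of $\cloC$ under the associated equivalence, called \emph{minor-equivalence}. The classes of clones over an $n$-element set form a poset $\PP_n$, and the union of these posets is denoted by $\Pfin$. For $n\ge2$ the poset $\PP_n$ has a greatest element and a single coatom, the class of the clone $\cloI_2$ of all idempotent operations on $\{0,1\}$. The counterparts of the maximal clones are thus the elements covered by $\overline{\cloI_2}$, which are called \emph{submaximal}.

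The whole of $\PP_2$ is described in~\cite{BV}. Vucaj and Zhuk~\cite{VZ} proved that the submaximal elements of $\PP_3$ are $\overline{\cloB_2}$, $\overline{\cloC_2}$, and $\overline{\cloC_3}$. Here $\cloC_p$ is the polymorphism clone of the directed cycle of length $p$, and $\cloB_2$ consists of the idempotent operations on $\{0,1\}$ that preserve $\{(0,1),(1,0),(1,1)\}$. The part of $\PP_3$ that is not below $\overline{\cloB_2}$ has since been determined completely~\cite{FKRV}. Vucaj and Zhuk also raised the question whether $\cloB_2$ and the clones $\cloC_p$ with $p\le n$ prime give all submaximal elements of $\PP_n$. They observed that a structure of Carvalho and Krokhin~\cite{CK} refutes this for $n=21$.

The strongest result so far is due to Meyer and Starke~\cite{MS}; the case of digraphs had been treated in~\cite{BS}. For a finite simple group $G$, let $P_G$ be the disjoint union of the $G$-sets $G/M$, with one $M$ from each conjugacy class of maximal subgroups. Let $\cloC_G$ be the clone of idempotent operations on $P_G$ that commute with the action of $G$. Meyer and Starke showed that the submaximal elements of $\Pfin$ are $\overline{\cloB_2}$ and the classes $\overline{\cloC_G}$. We put
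\[\mu(G)\coloneqq|P_G|.\]
Thus $\mu(\ZZ_p)=p$, and for non-abelian $G$ the number $\mu(G)$ counts the maximal subgroups of $G$.

Two questions remain. First, the theorem of Meyer and Starke does not give the submaximal elements of $\PP_n$ for a fixed $n$. A clone over $n$ elements may lie below $\cloC_G$ although $\mu(G)>n$, even if it has a Mal'cev operation (Remark~\ref{rem:ten}). So $\PP_n$ could have submaximal elements that lie deeper in $\Pfin$. Second, the theorem depends on the finiteness of the domain. The clone
\[\cloQ\coloneqq\{r_1x_1+\dots+r_nx_n\mid n\ge1,\ r_i\in\QQ,\ r_1+\dots+r_n=1\}\]
over $\QQ$ is strictly below $\cloI_2$, yet it is below neither $\cloB_2$ nor any $\cloC_G$.

\subsection*{Contributions}
We settle both questions. For a cardinal $\kappa\ge2$, let $\PP_\kappa$ be the poset of classes of idempotent clones over sets with at most $\kappa$ elements. For finite $\kappa$ this is the poset defined above, since idempotence is then no restriction. We prove that the submaximal elements of $\PP_\kappa$ are exactly
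\begin{itemize}
\item $\overline{\cloB_2}$,
\item $\overline{\cloC_G}$, for the finite simple groups $G$ with $\mu(G)\le\kappa$, and
\item $\overline{\cloQ}$, if $\kappa$ is infinite,
\end{itemize}
and that every element strictly below $\overline{\cloI_2}$ lies below one of them (Theorem~\ref{thm:dichotomy} and Corollary~\ref{cor:main}). The case $\kappa=3$ is the theorem of Vucaj and Zhuk, and the finite cases together imply that of Meyer and Starke. The question of Vucaj and Zhuk has a positive answer precisely for $n\le20$ (Corollary~\ref{cor:twenty}).

The same list describes the submaximal elements among \emph{all} clones over at most $\kappa$ elements, if clones are compared by the minor conditions that they satisfy. To prove this, we show that every clone with a quasi Mal'cev operation satisfies the same minor conditions as some idempotent clone (Theorem~\ref{thm:idempotent}). The remaining variant, with minor homomorphisms between arbitrary clones over an infinite set, is false (Proposition~\ref{prop:counter}).

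In~\cite{VZ} the minor homomorphism from $\cloI_2$ is assembled from explicit terms by K\"onig's lemma, which is not available over an infinite set. We construct it one arity at a time, using the Chinese remainder theorem in free algebras (Theorem~\ref{thm:hom}).

\section{Preliminaries}\label{sec:prelim}
We fix notation, extend some known facts to arbitrary domains, and state the results that we quote. We write $[n]\coloneqq\{1,\dots,n\}$ and $\NN\coloneqq\{1,2,\dots\}$. Domains of clones, algebras, and structures are non-empty, and operations have positive arity. We use the axiom of choice.

\subsection{Clones and free algebras}
A \emph{clone} over a set $A$ is a set of finitary operations on $A$ that contains the projections and is closed under composition. The \emph{diagonal} of an operation $f$ is $\hat f(x)\coloneqq f(x,\dots,x)$. An operation is \emph{idempotent} if its diagonal is the identity, and a clone is idempotent if all its operations are. The clone of all operations that preserve the relations of a structure $\mathbb A$ is denoted by $\Pol(\mathbb A)$.

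Let $\cloS$ be a clone over $A$, and let $\Var(\cloS)$ be the variety generated by the algebra $(A;\cloS)$. For a non-empty set $X$, we denote by $\cloS(X)$ the free algebra of $\Var(\cloS)$ with generators $x_i$, $i\in X$. It consists of the functions $A^X\to A$ of the form $f(x_{i_1},\dots,x_{i_n})$ with $f\in\cloS$. In particular, $\cloS([n])$ is the set of $n$-ary operations of $\cloS$. A map $\pi\colon X\to Y$ induces the homomorphism
\[\cloS(X)\to\cloS(Y),\qquad t\mapsto t_\pi,\]
that sends $x_i$ to $x_{\pi(i)}$. We call $t_\pi$ a \emph{minor} of $t$. Note that $(t_\pi)_\sigma=t_{\sigma\pi}$.

\begin{Def}
A \emph{minor homomorphism} from $\cloC$ to $\cloD$ is an arity-preserving map $\xi\colon\cloC\to\cloD$ with $\xi(f_\pi)=\xi(f)_\pi$ for all $f\in\cloC([n])$ and $\pi\colon[n]\to[k]$.
\end{Def}

We use two standard sources of minor homomorphisms; cf.~\cite{BOP}.

\begin{Rem}\label{rem:sources}
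(i) Let $B$ be a set and let $\rho\colon\cloS(B)\to B$ be any map. For $f\in\cloS$, define an operation on $B$ by
\[f^\rho(b_1,\dots,b_n)\coloneqq\rho\big(f(x_{b_1},\dots,x_{b_n})\big).\]
Then $f\mapsto f^\rho$ is a minor homomorphism to any clone over $B$ that contains all the $f^\rho$.

(ii) If the unary operations of a clone form a group, then $f\mapsto\hat f^{-1}\circ f$ is a minor homomorphism to its subclone of idempotent operations. Indeed, all minors of $f$ have the same diagonal.
\end{Rem}

\subsection{The posets}\label{sec:posets}
A \emph{minor condition} is a finite set $\Sigma$ of identities of the form $f_\pi\approx g_\sigma$, where $f$ and $g$ are function symbols. We write $\cloS\models\Sigma$ if the symbols can be interpreted in $\cloS$ so that all the identities hold. The \emph{quasi Mal'cev} and \emph{quasi majority} conditions are
\begin{gather}
m(x,y,y)\approx m(y,y,x)\approx m(x,x,x),\tag{$\Malcev$}\\
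m(x,y,y)\approx m(y,x,y)\approx m(y,y,x)\approx m(y,y,y).\tag{$\Maj$}
\end{gather}
Their idempotent solutions are the \emph{Mal'cev} and the \emph{majority} operations. By $\Sigma_p$ we denote the cyclic identity $c(x_1,\dots,x_p)\approx c(x_2,\dots,x_p,x_1)$.

We write $\cloC\leqc\cloD$ if $\cloD$ satisfies every minor condition that $\cloC$ satisfies. Clearly $\cloC\leqm\cloD$ implies $\cloC\leqc\cloD$, and over finite sets the two preorders coincide~\cite{BOP}.

\begin{Def}
Let $\kappa\ge2$ be a cardinal. We denote by $\PP_\kappa$ the poset induced by $\leqm$ on the idempotent clones over sets of cardinality at most $\kappa$. We denote by $\PP^{\mathrm c}_\kappa$ the poset induced by $\leqc$ on all clones over sets of cardinality at most $\kappa$.
\end{Def}

For finite $\kappa=n$, both posets agree with the poset of all clones over an $n$-element set $A$ studied in~\cite{VZ}. Indeed, by passing to a core, every clone over $A$ is minor-equivalent to an idempotent clone over at most $n$ elements~\cite{BOP}. Conversely, a clone $\cloC$ over $B\subseteq A$ is minor-equivalent to the clone of all operations on $A$ whose restriction to $B$ is in $\cloC$. In one direction we restrict, and in the other we apply a fixed retraction $A\to B$ to all arguments.

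\subsection{The coatom and the clone $\cloB_2$}
Every clone has a minor homomorphism to any clone with a constant operation. Such clones therefore form the greatest element of our posets. It differs from $\overline{\cloI_2}$, since $\cloI_2\not\models f(x)\approx f(y)$. The next proposition shows that $\overline{\cloI_2}$ is the unique coatom. Its proof is the known one; see \cite[Proposition~7.7]{Op} and \cite[Section~2]{VZ}.

\begin{Prop}\label{prop:coatom}
Let $\cloS$ be a clone over any set. If $\cloS$ has no constant operation, then $\cloS\leqm\cloI_2$. Moreover, $\cloS\leqm\cloB_2$ if and only if $\cloS\not\models\Malcev$.
\end{Prop}
\begin{proof}
Suppose that $\cloS$ has no constant operation. Define $\rho\colon\cloS(\{0,1\})\to\{0,1\}$ by letting $\rho(t)=0$ exactly if $t$ does not depend on $x_1$. Every $f^\rho$ is idempotent, so $\cloS\leqm\cloI_2$.

Now let $\cloS\not\models\Malcev$, which excludes constant operations. If some $f^\rho$ is not in $\cloB_2$, there are tuples $a,b$ with $f^\rho(a)=f^\rho(b)=0$ and $(a_i,b_i)\ne(0,0)$ for all $i$. Let $m(x,y,z)$ be the minor of $f$ that has $x$, $y$, or $z$ in position $i$ according as $(a_i,b_i)$ is $(0,1)$, $(1,1)$, or $(1,0)$. Neither $m(x_0,x_1,x_1)$ nor $m(x_1,x_1,x_0)$ depends on $x_1$, so $m$ satisfies $\Malcev$, a contradiction. Hence $\cloS\leqm\cloB_2$. For the converse, note that a Mal'cev operation maps the pairs $(0,1),(1,1),(1,0)$ to $(0,0)$, so $\cloB_2\not\models\Malcev$.
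\end{proof}

\subsection{Finite simple groups}
The facts about $\cloC_G$ in this subsection are due to Meyer and Starke~\cite{MS} in the case of finite domains. We include short proofs that apply to all domains.

Let $G$ be a finite simple group. The $G$-set $P_G$ has no fixed point, but every proper subgroup of $G$ fixes one of its points. Let $\Sigma_G$ be the minor condition that asks for an element $t\in\cloS(P_G)$ with $t_g=t$ for all $g\in G$. For $G=\ZZ_p$ this is $\Sigma_p$, and $\cloC_{\ZZ_p}$ is minor-equivalent to $\cloC_p$ by Remark~\ref{rem:sources}(ii). Actions of groups on algebras are always by automorphisms.

\begin{Lem}\label{lem:PG}
Let $G$ be a finite simple group and let $X$ be a $G$-set.
\begin{enumerate}[(1)]
\item If $G$ has no fixed point in $X$, then there is an equivariant map $X\to P_G$, and every equivariant map $P_G\to X$ is injective.
\item If every maximal subgroup of $G$ has a fixed point in $X$, then there is an equivariant map $P_G\to X$. If, in addition, $X$ is an algebra in $\Var(\cloS)$ on which $G$ acts and $\cloS\models\Sigma_G$, then $G$ has a fixed point in $X$.
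\end{enumerate}
\end{Lem}
\begin{proof}
An orbit $G/K$ has an equivariant map to a $G$-set exactly if $K$ fixes a point of that set. This gives the two existence statements.

In (1), an equivariant map $P_G\to X$ preserves stabilisers, since those in $P_G$ are maximal and those in $X$ are proper. It is therefore injective on each orbit. Points in different orbits of $P_G$ have different stabilisers, and hence different images.

In (2), the map $P_G\to X$ extends to an equivariant homomorphism $\cloS(P_G)\to X$. It sends a solution of $\Sigma_G$ to a fixed point.
\end{proof}

By (1), the equivariant maps $P_G\to P_G$ form a group. By Remark~\ref{rem:sources}(ii), the clone of all equivariant operations on $P_G$ is thus minor-equivalent to $\cloC_G$.

\begin{Prop}\label{prop:splitG}
Let $\cloS$ be a clone over any set and let $G$ be a finite simple group. Then $\cloS\leqm\cloC_G$ if and only if $\cloS\not\models\Sigma_G$.
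\end{Prop}
\begin{proof}
Lemma~\ref{lem:PG}(2), applied to the algebra $(P_G;\cloC_G)$, shows that $\cloC_G\not\models\Sigma_G$. Conversely, if $\cloS\not\models\Sigma_G$, then $G$ has no fixed point in $\cloS(P_G)$. So there is an equivariant map $\rho\colon\cloS(P_G)\to P_G$, and all operations $f^\rho$ are equivariant.
\end{proof}

\begin{Prop}\label{prop:antichain}
Consider the conditions $\Malcev$, $\Maj$, and $\Sigma_H$, where $H$ ranges over the finite simple groups up to isomorphism. The clone $\cloI_2$ satisfies all of them. The clone $\cloB_2$ fails only $\Malcev$, the clone $\cloQ$ fails only $\Maj$, and $\cloC_G$ fails only $\Sigma_G$.
\end{Prop}
\begin{proof}
The Boolean majority and the disjunctions of all arities lie in $\cloB_2\subseteq\cloI_2$, and $x\oplus y\oplus z$ lies in $\cloI_2$. The clone $\cloQ$ contains $x-y+z$ and all arithmetic means. It has no majority operation, since all three coefficients would have to vanish.

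The operation that returns $z$ if $x=y$, and $x$ otherwise, is a Mal'cev operation in $\cloC_G$. The operation that returns $x$ if $x=y$, and $z$ otherwise, is a majority operation in $\cloC_G$. It remains to show that $\cloC_G\models\Sigma_H$ for $H\not\cong G$.

Let $G\times H$ act on the set $W$ of maps $a\colon P_H\to P_G$ by $((g,h)a)(q)\coloneqq g\,a(h^{-1}q)$. Suppose that the $H$-orbit of some $a$ is fixed by $G$. Then the stabiliser $L\le G\times H$ of $a$ projects onto $G$. If the projection of $L$ to $H$ is proper, it fixes some $q\in P_H$, and then $G$ fixes $a(q)$. Otherwise $L=G\times H$ by Goursat's lemma, and $G$ fixes every value of $a$. Both cases are impossible. By Lemma~\ref{lem:PG}(1), there is a $G$-equivariant map $W/H\to P_G$. This is an equivariant operation on $P_G$ that satisfies $\Sigma_H$.
\end{proof}

\subsection{Auxiliary theorems}
We need the following classical facts. For (1) see \cite[Section~II.12]{BuSa}, for (2) see \cite[Section~2.2]{KP}, for (3) see \cite[Section~IV.6]{BuSa}, and for (4) see \cite[Chapters~4 and~5]{FM}.

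\begin{Thm}\label{thm:classical}
Let $\cloS$ be a clone over $A$ with a Mal'cev operation.
\begin{enumerate}[(1)]
\item \textup{(Mal'cev, Pixley)} The congruence lattices of the algebras in $\Var(\cloS)$ are modular. They are all distributive if and only if $\cloS$ has a majority operation.
\item \textup{(Chinese remainder theorem)} Let $\cloS$ have a majority operation. A finite system $x\equiv a_i\pmod{\theta_i}$ in an algebra of $\Var(\cloS)$ has a solution whenever $(a_i,a_j)\in\theta_i\vee\theta_j$ for all $i,j$.
\item \textup{(J\'onsson)} If $\cloS$ has a majority operation and $A$ is finite, then every simple algebra in $\Var(\cloS)$ has at most $|A|$ elements.
\item In $\Var(\cloS)$ the commutator of congruences distributes over joins, and $[\alpha,\beta]\le\alpha\wedge\beta$. Every abelian algebra in $\Var(\cloS)$ carries an abelian group structure for which all term operations have the form $r_1x_1+\dots+r_nx_n+c$, where the $r_i$ are group endomorphisms.
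\end{enumerate}
\end{Thm}

\begin{Lem}[{\cite[Lemma~3.4]{VZ}}]\label{lem:VZ}
An idempotent clone over an $n$-element set that satisfies $\Malcev$, and $\Sigma_p$ for all primes $p\le n$, has a majority operation.
\end{Lem}

Finally, we use a special case of the Erd\H{o}s--Rado theorem \cite[Theorem~9.6]{Jech}. If the two-element subsets of a set with more than $2^{\aleph_0}$ elements are coloured with countably many colours, then there is a monochromatic triangle.

\section{Submaximal elements of $\PP_\kappa$}\label{sec:main}
For a cardinal $\kappa$, let $\LL_\kappa$ be the list consisting of $\cloB_2$, of the clones $\cloC_G$ with $\mu(G)\le\kappa$, and, if $\kappa$ is infinite, of $\cloQ$. We first show that an idempotent clone over $\kappa$ elements that is below no member of $\LL_\kappa$ satisfies all the conditions of Proposition~\ref{prop:antichain}. From these conditions we build a minor homomorphism from $\cloI_2$. After that we deal with clones that are not idempotent.

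\subsection{Majority operations}
The following lemma takes the place of Lemma~\ref{lem:VZ} over infinite sets. It is the point at which $\cloQ$ enters.

\begin{Lem}\label{lem:Q}
Let $\cloS$ be an idempotent clone over any set that satisfies $\Malcev$, and $\Sigma_p$ for all primes $p$. Then $\cloS$ has a majority operation or $\cloS\leqm\cloQ$.
\end{Lem}
\begin{proof}
Suppose that $\cloS$ has no majority operation. By Theorem~\ref{thm:classical}(1), some algebra in $\Var(\cloS)$ has a congruence lattice that is modular and not distributive, and so contains a diamond. Factoring out the bottom of the diamond, we obtain congruences $\alpha,\beta,\gamma$ whose pairwise meets are $0$ and whose pairwise joins all equal some $\theta\ne0$. Then
\[[\theta,\theta]=[\alpha\vee\beta,\alpha\vee\gamma]\le\alpha\vee[\beta,\gamma]=\alpha.\]
In the same way $[\theta,\theta]\le\beta$, so $[\theta,\theta]=0$. Let $C$ be a $\theta$-class with at least two elements. It is a subalgebra because $\cloS$ is idempotent, and it is abelian because $\theta$ is.

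Let $R\ne0$ be the endomorphism ring of the group $(C,+)$ given by Theorem~\ref{thm:classical}(4). By idempotence, each $f\in\cloS$ acts on $C$ as $r_1x_1+\dots+r_nx_n$ with $r_1+\dots+r_n=1$. The coefficients $r_i\in R$ are determined by $f$. A solution of $\Sigma_p$ has $p$ equal coefficients, so every prime is invertible in $R$. Hence $R$ is a vector space over $\QQ$, and there is a linear map $\lambda\colon R\to\QQ$ with $\lambda(1)=1$. Put
\[\xi(f)\coloneqq\lambda(r_1)x_1+\dots+\lambda(r_n)x_n\in\cloQ.\]
The $j$-th coefficient of $f_\pi$ is $\sum_{\pi(i)=j}r_i$. As $\lambda$ is additive, $\xi$ is a minor homomorphism.
\end{proof}

\subsection{Fixed points of finite groups}
The connection between symmetric operations and fixed points of automorphisms goes back to~\cite{CK}, and the reduction to simple groups to~\cite{MS}.

\begin{Lem}\label{lem:fixed}
Let $\cloS$ be a clone that satisfies $\Sigma_G$ for all finite simple groups $G$. Then every action of a finite group $H$ on an algebra in $\Var(\cloS)$ has a fixed point.
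\end{Lem}
\begin{proof}
We use induction on $|H|$, the trivial group being clear. If $N$ is a non-trivial proper normal subgroup, then the fixed points of $N$ form a non-empty subalgebra, and $H/N$ has a fixed point in it. If $H$ is simple, then all its maximal subgroups have fixed points, and Lemma~\ref{lem:PG}(2) applies.
\end{proof}

Over a finite set, and in the presence of a Mal'cev operation, only the groups with small $\mu(G)$ need to be tested.

\begin{Thm}\label{thm:finite}
Let $\cloS$ be an idempotent clone over an $n$-element set that satisfies $\Malcev$, and $\Sigma_G$ for all finite simple groups $G$ with $\mu(G)\le n$. Then $\cloS$ has a majority operation and satisfies $\Sigma_G$ for all finite simple groups $G$.
\end{Thm}
\begin{proof}
Since $\mu(\ZZ_p)=p$, Lemma~\ref{lem:VZ} gives a majority operation. The algebras $\cloS(P_G)$ are finite, so it is enough to prove that every action of a finite group $H$ on a finite algebra $\mathbf B\in\Var(\cloS)$ has a fixed point. Take a counterexample with $|H|$ minimal and, subject to this, with $|B|$ minimal. Then $|B|\ge2$ and every proper subgroup of $H$ has a fixed point in $B$. As in the proof of Lemma~\ref{lem:fixed}, the group $H$ is simple.

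The only $H$-invariant congruences of $\mathbf B$ are $0$ and $1$. Indeed, for any other invariant congruence $\theta$, the smaller algebra $\mathbf B/\theta$ has a fixed point. By idempotence this $\theta$-class is a subalgebra. It is invariant and smaller than $\mathbf B$, so it contains a fixed point.

Let $\alpha$ be a maximal proper congruence of $\mathbf B$, and let $K\le H$ be its stabiliser. By the previous paragraph, $\bigcap_{h\in H}h\alpha=0$. Suppose that $K\ne H$. Choose $b\in B$ fixed by $K$, and consider the system
\[x\equiv hb\pmod{h\alpha}\qquad(h\in H).\]
If $h\alpha=h'\alpha$, then $h'\in hK$ and $hb=h'b$. If $h\alpha\ne h'\alpha$, then $h\alpha\vee h'\alpha=1$. By the Chinese remainder theorem the system has a solution, which is unique because the congruences $h\alpha$ intersect in $0$. Since $H$ permutes the equations of the system, it fixes the solution, a contradiction.

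Thus $K=H$, so $\alpha=0$ and $\mathbf B$ is simple. By Theorem~\ref{thm:classical}(3), $|B|\le n$. By Lemma~\ref{lem:PG} there is an injective map $P_H\to B$, and so $\mu(H)\le n$. But then $\cloS\models\Sigma_H$, and Lemma~\ref{lem:PG}(2) yields a fixed point, a contradiction.
\end{proof}

\begin{Rem}\label{rem:ten}
A Mal'cev operation alone does not imply $\Sigma_G$ for $\mu(G)>n$. Let $A$ be the disjoint union of three blocks $\ZZ_2$, $\ZZ_3$, and $\ZZ_5$. Let $\alpha_p$ add $1$ on the block $\ZZ_p$ and fix all other points. Let $\cloS$ consist of the idempotent operations that preserve the partition into blocks and commute with $\alpha_2$, $\alpha_3$, and $\alpha_5$. It contains the Mal'cev operation that returns $z$ if $x=y$ or if $x,y$ lie in a block not containing $z$, and returns $x$ otherwise.

Choose $g_p\in A_5$ of order $p$. Consider the maps $b\colon\{2,3,5\}\times A_5\to A$ whose image lies in a single block and which satisfy $b(p,hg_p)=\alpha_p(b(p,h))$ for all $p$ and $h$. They form an algebra in $\Var(\cloS)$ on which $A_5$ acts by left translation without fixed points. A subgroup $M$ of order prime to $p$ fixes a map with values in $\ZZ_p$, because $\langle g_p\rangle$ acts freely on the cosets $Mh$. The maximal subgroups of $A_5$ have orders $12$, $10$, and $6$, so each has a fixed point. By Lemma~\ref{lem:PG}(2) and Proposition~\ref{prop:splitG}, $\cloS\leqm\cloC_{A_5}$, although $|A|=10<21=\mu(A_5)$.
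\end{Rem}

\subsection{A minor homomorphism from $\cloI_2$}
We first show that the minors of smaller arity of an operation can be prescribed freely, as long as they are consistent with each other.

\begin{Lem}\label{lem:glue}
Let $\cloS$ be a clone with a Mal'cev and a majority operation, and let $n\ge2$. Suppose that $g^\pi\in\cloS([k])$ is given for every $k<n$ and every $\pi\colon[n]\to[k]$, and that $(g^\pi)_\sigma=g^{\sigma\pi}$ for all $\sigma\colon[k]\to[l]$ with $l<n$. Then there is $g\in\cloS([n])$ with $g_\pi=g^\pi$ for all these $\pi$.
\end{Lem}
\begin{proof}
Let $\theta_\pi$ be the kernel of the homomorphism $t\mapsto t_\pi$ on $\cloS([n])$. Choose $\pi'\colon[k]\to[n]$ with $\pi\pi'\pi=\pi$. The congruence $\theta_\pi$ is generated by the pairs $(x_i,x_j)$ with $\pi(i)=\pi(j)$, because modulo these pairs every $t$ is congruent to $t_{\pi'\pi}=(t_\pi)_{\pi'}$.

Put $a^\pi\coloneqq(g^\pi)_{\pi'}$. Then $(a^\pi)_\pi=g^{\pi\pi'\pi}=g^\pi$, so we have to solve the finite system $g\equiv a^\pi\pmod{\theta_\pi}$. Given two of the maps, $\pi$ and $\rho$, let $\tau\colon[n]\to[l]$ be a surjection whose kernel is the join of their kernels. Then $l<n$, and $\theta_\tau=\theta_\pi\vee\theta_\rho$ by the first paragraph. Since $\tau\pi'\pi=\tau$, we have
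\[(a^\pi)_\tau=(g^\pi)_{\tau\pi'}=g^{\tau\pi'\pi}=g^\tau,\]
and likewise $(a^\rho)_\tau=g^\tau$. Hence $(a^\pi,a^\rho)\in\theta_\pi\vee\theta_\rho$, and the Chinese remainder theorem applies.
\end{proof}

\begin{Thm}\label{thm:hom}
Let $\cloS$ be an idempotent clone over any set that satisfies $\Malcev$, $\Maj$, and $\Sigma_G$ for all finite simple groups $G$. Then $\cloI_2\leqm\cloS$.
\end{Thm}
\begin{proof}
We define $\xi\colon\cloI_2\to\cloS$ by induction on the arity, starting with $\xi(\id)\coloneqq\id$. Let $n\ge2$. Assume that $\xi$ is defined in all arities below $n$ and commutes with all maps $[k]\to[l]$ for $k,l<n$. For $f\in\cloI_2([n])$, put
\[T_f\coloneqq\{g\in\cloS([n])\mid g_\pi=\xi(f_\pi)\text{ for all }k<n\text{ and }\pi\colon[n]\to[k]\}.\]
This set is non-empty by Lemma~\ref{lem:glue}, and it is a subalgebra of $\cloS([n])$ because $\cloS$ is idempotent. If $g\in T_f$ and $h\in\Sym(n)$, then $g_h\in T_{f_h}$.

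\emph{Case 1: $f$ does not depend on all its variables.} Equivalently, $f=u_\sigma$ for some $k<n$, $u\in\cloI_2([k])$, and $\sigma\colon[k]\to[n]$. We put $\xi(f)\coloneqq\xi(u)_\sigma$ and check that this does not depend on $u$ and $\sigma$.

Let $E$ be the set of positions on which $f$ depends. It is non-empty and contained in the image of $\sigma$. Fix an injection $\iota\colon[e]\to[n]$ with image $E$ and a map $\rho\colon[n]\to[e]$ with $\rho\iota=\id$, so that $f=(f_\rho)_\iota$. Choose $\sigma'\colon[n]\to[k]$ such that $\sigma\sigma'$ is the identity on the image of $\sigma$. By the inductive assumption,
\[\xi(u)_\sigma=\xi(u_{\sigma'\sigma})_\sigma=\xi(f_{\sigma'})_\sigma=\xi\big((f_\rho)_{\sigma'\iota}\big)_\sigma=\xi(f_\rho)_{\sigma\sigma'\iota}=\xi(f_\rho)_\iota.\]
The right-hand side involves neither $u$ nor $\sigma$, so $\xi(f)$ is well defined. It follows that $\xi(f_h)=\xi(f)_h$ for $h\in\Sym(n)$. Moreover $\xi(f)\in T_f$, since $\xi(f)_\pi=\xi(u)_{\pi\sigma}=\xi(u_{\pi\sigma})=\xi(f_\pi)$.

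\emph{Case 2: $f$ depends on all its variables.} Choose one $f$ in each $\Sym(n)$-orbit of such operations. The stabiliser of $f$ acts on the algebra $T_f$, and by Lemma~\ref{lem:fixed} it fixes some $g\in T_f$. We may therefore define $\xi(f_h)\coloneqq g_h\in T_{f_h}$ for all $h\in\Sym(n)$.

Now let $k<n$. The extended map $\xi$ commutes with all maps $[n]\to[k]$, because $\xi(f)\in T_f$ for every $f$. It commutes with all maps $[k]\to[n]$ by Case~1, and with all permutations of $[n]$ by both cases. Every other map $[n]\to[n]$ factors through $[n-1]$. This completes the induction.
\end{proof}

\subsection{Reduction to idempotent clones}
Over a finite set one passes to an idempotent clone by taking a core. An infinite structure need not have a core, but we show that a quasi Mal'cev operation provides a substitute. Steps~1 and~3 below are the construction of the universal model of a bounded theory in positive logic; see~\cite{BYP} and \cite[Proposition~2.21]{Segel}. The role of the quasi Mal'cev operation is to give the bound in Step~2.

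\begin{Thm}\label{thm:idempotent}
Let $\cloS$ be a clone over any set with $\cloS\models\Malcev$. Then there is an idempotent clone $\cloD$ with $\cloS\leqm\cloD$ and $\cloD\leqc\cloS$.
\end{Thm}
\begin{proof}
Let $\mathbb F$ be the structure with domain $F\coloneqq\cloS(\NN)$ and, for all $n,r\ge1$, the $r^n$-ary relation
\[R_{n,r}\coloneqq\big\{(t_\pi)_{\pi\colon[n]\to[r]}\mid t\in\cloS([n])\big\},\]
where $\cloS([r])$ is regarded as a subset of $F$. These relations are preserved by the operations of the algebra $\cloS(\NN)$. The same therefore holds for all relations defined in $\mathbb F$ by primitive positive formulae.

Call a structure $\mathbb B$ of this countable signature \emph{admissible} if, for any finitely many tuples from its relations, some map $B\to F$ sends them all into the corresponding relations of $\mathbb F$. Equivalently, every primitive positive sentence true in $\mathbb B$ is true in $\mathbb F$. Disjoint unions and unions of chains of admissible structures are admissible. Call an admissible structure \emph{reduced} if every homomorphism from it to an admissible structure is an embedding, that is, an isomorphism onto an induced substructure.

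\emph{Step 1: every admissible structure $\mathbb B$ has a homomorphism to a reduced one.} Regard the elements of $B$ as variables. By Zorn's lemma, the set of atomic formulae true in $\mathbb B$ extends to a maximal set $\Delta$ of atomic formulae in these variables, equalities included, that is finitely satisfiable in $\mathbb F$. By maximality, the equalities in $\Delta$ form an equivalence relation that is compatible with the other formulae of $\Delta$. So $\Delta$ describes an admissible structure on a quotient of $B$. Given a homomorphism from this structure to an admissible one, the atomic formulae true of the images form a finitely satisfiable set containing $\Delta$. This set equals $\Delta$, so the homomorphism is an embedding.

\emph{Step 2: a reduced structure $\mathbb B$ has at most $2^{\aleph_0}$ elements.} Order $B$ linearly. For $a<b$, the structure obtained by identifying $a$ and $b$ is not admissible. Hence there is a primitive positive formula $\varphi(x,y)$ with $\mathbb B\models\varphi(a,b)$ and $\mathbb F\not\models\exists x\,\varphi(x,x)$. Colour $\{a,b\}$ with such a formula. If $|B|>2^{\aleph_0}$, the Erd\H{o}s--Rado theorem gives a triangle of a single colour $\varphi$. Since $\mathbb B$ is admissible, there are $a,b,c\in F$ with
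\[\mathbb F\models\varphi(a,b)\wedge\varphi(a,c)\wedge\varphi(b,c).\]
Applying a quasi Mal'cev operation $m$ to these three pairs gives $\mathbb F\models\varphi(m(a,a,b),m(b,c,c))$. Both arguments equal $m(b,b,b)$, which contradicts the choice of $\varphi$.

\emph{Step 3: definition of $\cloD$.} By Step~2, the reduced structures form a set up to isomorphism. By Step~1, their disjoint union has a homomorphism to a reduced structure $\mathbb U$, and then every admissible structure has a homomorphism to $\mathbb U$.

Every endomorphism of $\mathbb U$ is an embedding. Suppose that one of them is not surjective. Then every reduced structure has a non-surjective embedding into $\mathbb U$, and thus a proper extension that is reduced. The union of a chain of reduced structures is reduced. So transfinite recursion produces arbitrarily large reduced structures, contrary to Step~2. Hence all endomorphisms of $\mathbb U$ are automorphisms. Let $\cloD$ be the clone of idempotent polymorphisms of $\mathbb U$. By Remark~\ref{rem:sources}(ii), $\Pol(\mathbb U)\leqm\cloD$.

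\emph{Step 4: $\cloS\leqm\cloD$.} Define a structure $\mathbb W$ on the free algebra $\cloS(U)$ by letting each relation $R^{\mathbb W}$ be the subalgebra generated by the tuples $(x_{u_1},\dots,x_{u_k})$ with $(u_1,\dots,u_k)\in R^{\mathbb U}$. Finitely many tuples of $\mathbb W$ are generated from finitely many tuples of $\mathbb U$. Some map $U\to F$ sends the latter into the relations of $\mathbb F$, and its extension to a homomorphism of algebras $\cloS(U)\to\cloS(\NN)$ does the same for the former. So $\mathbb W$ is admissible, and there is a homomorphism $\rho\colon\mathbb W\to\mathbb U$. Then $f^\rho\in\Pol(\mathbb U)$ for all $f\in\cloS$, and therefore $\cloS\leqm\Pol(\mathbb U)\leqm\cloD$.

\emph{Step 5: $\cloD\leqc\cloS$.} Fix a solution in $\cloD$ of a minor condition $\Sigma$ whose variables are among $x_1,\dots,x_r$. Let $u_1,\dots,u_r$ be the images of $x_1,\dots,x_r\in F$ under a homomorphism $\mathbb F\to\mathbb U$. For $i\in[n]$, the tuple $(x_{\pi(i)})_\pi$ lies in $R_{n,r}$, so $(u_{\pi(i)})_\pi\in R^{\mathbb U}_{n,r}$. For every $n$-ary operation $f$ of the solution we thus have
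\[\big(f(u_{\pi(1)},\dots,u_{\pi(n)})\big)_{\pi\colon[n]\to[r]}\in R_{n,r}^{\mathbb U}.\]
A single map $\eta\colon U\to F$ sends these finitely many tuples into the relations of $\mathbb F$. So for each $f$ there is $t^f\in\cloS([n])$ with $(t^f)_\pi=\eta\big(f(u_{\pi(1)},\dots,u_{\pi(n)})\big)$ for all $\pi$. Now $f_\pi=g_\sigma$ implies $(t^f)_\pi=(t^g)_\sigma$, and hence $\cloS\models\Sigma$.
\end{proof}

\subsection{The main result}

\begin{Thm}\label{thm:dichotomy}
Let $\cloS$ be a clone over an arbitrary set $A$. Exactly one of the following holds:
\begin{enumerate}[(a)]
\item $\cloS$ has a minor homomorphism to a member of $\LL_{|A|}$;
\item $\cloS$ satisfies every minor condition that $\cloI_2$ satisfies.
\end{enumerate}
If $A$ is finite or $\cloS$ is idempotent, then \textup{(b)} is equivalent to $\cloI_2\leqm\cloS$.
\end{Thm}
\begin{proof}
By Proposition~\ref{prop:antichain}, (a) and (b) exclude each other. Also, $\cloI_2\leqm\cloS$ implies (b). Suppose that (a) fails. By Propositions~\ref{prop:coatom} and~\ref{prop:splitG}, the clone $\cloS$ satisfies $\Malcev$, and $\Sigma_G$ whenever $\mu(G)\le|A|$.

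If $A$ is finite, then $\cloS$ is minor-equivalent to an idempotent clone over at most $|A|$ elements. Theorems~\ref{thm:finite} and~\ref{thm:hom} apply to that clone and give $\cloI_2\leqm\cloS$.

Let $A$ be infinite. Put $\cloD\coloneqq\cloS$ if $\cloS$ is idempotent, and otherwise take $\cloD$ from Theorem~\ref{thm:idempotent}. Since $\cloS\leqm\cloD$, the clone $\cloD$ satisfies $\Malcev$ and all $\Sigma_G$, and $\cloD\nleqm\cloQ$. By Lemma~\ref{lem:Q} it has a majority operation, so $\cloI_2\leqm\cloD$ by Theorem~\ref{thm:hom}. As $\cloD\leqc\cloS$, this proves (b), and it proves $\cloI_2\leqm\cloS$ in the idempotent case.
\end{proof}

\begin{Cor}\label{cor:main}
Let $\kappa\ge2$ be a cardinal. In both $\PP_\kappa$ and $\PP_\kappa^{\mathrm c}$, the submaximal elements are exactly the classes of $\cloB_2$, of the clones $\cloC_G$ for finite simple groups $G$ with $\mu(G)\le\kappa$, and, if $\kappa$ is infinite, of $\cloQ$. With groups taken up to isomorphism, these classes are pairwise distinct.
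\end{Cor}
\begin{proof}
The members of $\LL_\kappa$ are idempotent clones over at most $\kappa$ elements. By Propositions~\ref{prop:coatom} and~\ref{prop:antichain}, they are strictly below $\cloI_2$ and pairwise incomparable in both posets. By Theorem~\ref{thm:dichotomy}, every element strictly below the class of $\cloI_2$ is below one of them.
\end{proof}

It also follows from Theorem~\ref{thm:dichotomy} that $\mu(G)$ is the least size of a set that carries a clone minor-equivalent to $\cloC_G$. We can now say exactly how far the three-element theorem extends without change.

\begin{Cor}\label{cor:twenty}
Let $n\ge2$. The classes $\overline{\cloB_2}$ and $\overline{\cloC_p}$, for primes $p\le n$, are all the submaximal elements of $\PP_n$ if and only if $n\le20$. In $\PP_{21}$ there is exactly one more, namely $\overline{\cloC_{A_5}}$.
\end{Cor}
\begin{proof}
We need the known fact that $\mu(A_5)=21$ and that $\mu(G)>21$ for all other non-abelian finite simple groups $G$. It can be checked as follows. Every element of $G$ lies in a maximal subgroup, and a finite group is not the union of the conjugates of a proper subgroup. So $P_G$ has at least two orbits. If $\mu(G)\le21$, then $G$ is therefore a primitive group of degree at most $10$. By \cite[Appendix~B]{DM}, it is $\PSL_2(7)$, $\PSL_2(8)$, or $A_m$ with $5\le m\le10$. From~\cite{Atlas} we have
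\begin{align*}
\mu(A_5)&=5+6+10=21, & \mu(\PSL_2(7))&=7+7+8=22,\\
\mu(A_6)&=6+6+10+15+15=52, & \mu(\PSL_2(8))&=9+28+36=73.
\end{align*}
For $m\ge7$, the actions on points and on unordered pairs give $\mu(A_m)\ge m+\binom m2\ge28$.
\end{proof}

An operation is \emph{totally symmetric} if its value depends only on the set of its arguments. Conjecture~4.4 of~\cite{VZ}, which concerns finite sets and was proved in~\cite{MS}, extends to all sets in the following form.

\begin{Cor}
Let $\cloS$ be a clone over any set with a quasi Mal'cev operation and totally symmetric operations of all arities. Then $\cloI_2\leqc\cloS$. If $\cloS$ is idempotent, then $\cloI_2\leqm\cloS$.
\end{Cor}
\begin{proof}
The clone $\cloS$ satisfies $\Malcev$ and all $\Sigma_G$. The only ternary operation of $\cloQ$ that is invariant under all permutations of its variables is the mean, which is not totally symmetric. So alternative (a) of Theorem~\ref{thm:dichotomy} fails.
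\end{proof}

\section{Conclusion}
Over an infinite set, Corollary~\ref{cor:main} either assumes idempotence or compares clones by minor conditions. It is natural to ask whether it also holds for all clones under $\leqm$. It does not: in that order $\overline{\cloQ}$ is no longer submaximal, and the last sentence of Theorem~\ref{thm:dichotomy} fails without its hypothesis.

\begin{Prop}\label{prop:counter}
There is a clone $\cloS$ over a countable set that satisfies the same minor conditions as $\cloI_2$ and lies strictly between $\cloQ$ and $\cloI_2$ with respect to $\leqm$.
\end{Prop}
\begin{proof}
Consider the variety of affine spaces over $\QQ$ with an additional quasi majority operation $M$. Let $\cloS$ be the clone of term operations of its free algebra of countably infinite rank. Then $\cloQ\leqm\cloS$. The variety contains the idempotent algebra on $\QQ$ in which $M$ is the median. So $\cloS$ has no constant operation, and $\cloS\leqm\cloI_2$. The clone $\cloS$ satisfies all conditions of Proposition~\ref{prop:antichain}. Hence $\cloS\nleqm\cloQ$, and $\cloI_2\leqc\cloS$ by Theorem~\ref{thm:dichotomy}. It remains to prove that $\cloI_2\nleqm\cloS$.

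The free algebra $\cloS(X)$ has the following recursive description. Its elements are the formal affine combinations of \emph{basic terms}. A basic term is a generator, a symbol $\langle u\rangle$, or a symbol $\langle u_1,u_2,u_3\rangle$ with pairwise distinct entries, where $u$ and the $u_j$ are elements constructed earlier. The value $M(u_1,u_2,u_3)$ is $\langle u\rangle$ if $u$ occurs at least twice among the arguments, and $\langle u_1,u_2,u_3\rangle$ otherwise. Minors of basic terms are basic terms. The \emph{depth} of an element is the maximal nesting of brackets in it, and its diagonal is its minor in $\cloS([1])$.

Suppose that $\xi\colon\cloI_2\to\cloS$ is a minor homomorphism, chosen so that $\xi(\id)$ has least depth. We index variables by arbitrary non-empty finite sets. Let $d$ be a basic term with coefficient $r\ne0$ in $\xi(\id)$. In every $\xi(f)$, the coefficients of the basic terms with diagonal $d$ add up to $r$. Keeping only these terms and dividing by $r$ gives another minor homomorphism. So we may assume that $\xi(\id)=d$ and that all basic terms with a non-zero coefficient in a value of $\xi$ have diagonal $d$.

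If $d$ is a generator, then so are all these terms, and $\cloI_2\leqm\cloQ$, which is false. If all these terms have the form $\langle u\rangle$, then replacing each $\langle u\rangle$ by $u$ gives a minor homomorphism of smaller depth. Hence some $\xi(f)$, with $f\in\cloI_2(Y)$, contains a term $w=\langle u_1,u_2,u_3\rangle$ with coefficient $s\ne0$. Since $d=M(\hat u_1,\hat u_2,\hat u_3)$, there is an $i$ such that $\hat u_i$ has smaller depth than $d$.

For $g\in\cloI_2(X)$, let $g*f\in\cloI_2(X\times Y)$ apply $f$ to each row $\{x\}\times Y$ and then $g$ to the results. Its minor along the projection to $Y$ is $f$. Consider the basic terms $v$ of $\xi(g*f)$ whose minor along this projection is $w$. They have the form $\langle v_1,v_2,v_3\rangle$, and their coefficients $s_v$ add up to $s$. With $\tau\colon X\times Y\to X$ the other projection, put
\[\xi'(g)\coloneqq\sum_v\frac{s_v}{s}\,(v_i)_\tau\in\cloS(X).\]
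For $\pi\colon X\to X'$ we have $g_\pi*f=(g*f)_{\pi\times\id}$. A basic term projects to $w$ if and only if its minor along $\pi\times\id$ does. In that case the three entries stay distinct, so the minor is computed entry by entry. Hence $\xi'(g_\pi)=\xi'(g)_\pi$. But $\xi'(\id)=\hat u_i$, which contradicts the choice of $\xi$.
\end{proof}

We have not determined what replaces Corollary~\ref{cor:main} in this setting.

\begin{problem}
Order all clones over a countably infinite set by $\leqm$. Is there an element covered by $\overline{\cloI_2}$ that is not represented by a clone over a finite set?
\end{problem}

Among idempotent clones, $\overline{\cloQ}$ is the only submaximal element without a finite representative. The part of the poset below it is a natural place to continue.

\begin{problem}
For infinite $\kappa$, determine the elements of $\PP_\kappa$ that are covered by $\overline{\cloQ}$.
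\end{problem}

\end{document}
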